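\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Prime Conductor and Large Rank]{Elliptic Curves of Prime Conductor and Large Rank over Rational Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G05 (Primary), 11G40, 11T24, 14G10 (Secondary)}
\keywords{elliptic curves, function fields, Gauss sums, Mordell--Weil rank, prime conductor}

\begin{abstract}
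Elliptic curves of prime conductor are shown to have unbounded Mordell--Weil rank over $\FF_{p^2}(t)$ for a set of primes $p$ of density $46/175$, and over $\FF_p(t)$ when in addition $p\equiv1\pmod{12}$. The curves are explicit, and each has a single place of bad reduction. For every odd prime $p$ which is not a Fermat prime, the same is proved for hyperelliptic Jacobians of a fixed dimension over a fixed rational function field of characteristic $p$. The proof rests on the exact evaluation of certain character sums along a Kummer tower in which the place of multiplicative reduction stays inert.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about elliptic curves over a global field is how large their ranks can be, and how much bad reduction a large rank requires. Over $\Q$ it is not known whether ranks are bounded. Over $\FF_p(t)$, Tate and Shafarevich \cite{TS} found isotrivial curves of arbitrarily large rank. Building on work of Shioda \cite{Sh}, Ulmer \cite{U1} showed that the non-isotrivial curve
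\begin{equation}\label{ulmer}
E:\ y^2+xy=x^3-t^d,\qquad d=p^n+1,
\end{equation}
satisfies
\begin{equation}
\rank E(\FF_p(t))\geq\frac{p^n-1}{2n}.
\end{equation}
He later obtained Jacobians of large rank in every dimension \cite{U2}. Further families of elliptic curves appear in \cite{B,BDS,CHU,G}.

In \eqref{ulmer} the large rank comes with many bad places. For $p\geq5$ the discriminant $t^d(1-432t^d)$ splits over $\FF_{p^{2n}}$, so it has at least $d/2n$ distinct prime factors. For $p=2,3$ there are only two bad places, but the conductor exponent at $\infty$ grows with $d$.

At the opposite extreme are the curves of \emph{prime conductor}, which have multiplicative reduction at one place and good reduction at all others. Over $\Q$ their ranks were studied by Brumer and McGuinness \cite{BM}, who tabulated $310716$ of them. Such curves have no supply of bad primes to make their Selmer groups large. This leads to the following problem which, as far as we know, has not been settled for any global field.

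\begin{problem}\label{prob}
Let $K$ be a global field. Are the ranks of the elliptic curves over $K$ of prime conductor unbounded?
\end{problem}

We answer Problem \ref{prob} affirmatively for rational function fields in a set of characteristics of positive density. For example, over $\FF_{61}(t)$ the curve
\begin{equation}\label{example}
y^2=x^3+2t^{4\cdot5^k}x+4
\end{equation}
has as conductor the prime $t^{12\cdot5^k}-17$, and its rank is at least $4k+1$. We also treat Jacobians of a fixed dimension in all odd characteristics other than the Fermat primes. For elliptic curves in the remaining characteristics, and over number fields, the problem stays open.

We work in a Kummer tower of degree $d=r^k$, where $r$ is a prime dividing $p-1$. Frobenius permutes the $d$ nodal fibres through an affine map $j\mapsto qj+j_0$ of $\Z/d\Z$, whereas the rank is given by the number of orbits of the linear map $j\mapsto qj$. For our curves the first map is transitive and the second has at least $(r-1)k+1$ orbits.

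The use of surfaces defined by four monomials is due to Shioda \cite{Sh} and Ulmer \cite{U1,U2}. Families of the shape \eqref{example} were studied in characteristic zero by Stiller \cite{St}. The invariance of Gauss sums under $\chi\mapsto\chi^p$ also underlies the large ranks in \cite{BDS,CHU}, where, as here, $-1$ need not be a power of $p$ modulo $d$.

\section{Statement of Results}

We first fix notation and record the known results on which the proofs depend. Throughout, $q$ is a power of a prime $p\geq7$ and $K=\FF_q(t)$.

\subsection{$L$-functions of Jacobians}

Let $C$ be a smooth, projective, geometrically connected curve over $K$, with Jacobian $J$. Its $L$-function is the rational function
\begin{equation}
L(J,T)=\prod_v\det\left(1-T^{\deg v}\,\mathrm{Fr}_v\mid H^1(C_{\overline K},\Q_\ell)^{I_v}\right)^{-1},
\end{equation}
where $v$ runs over all places of $K$, including $\infty$, and $I_v$ is the inertia group. By the Riemann Hypothesis over finite fields, the eigenvalues of $\mathrm{Fr}_v$ have absolute value at most $q^{(\deg v)/2}$.

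We say that $J$ has \emph{prime conductor} $P$ if it has semistable reduction of toric rank one at the place $P$ and good reduction at every other place, including $\infty$.

The following case of the conjecture of Birch and Swinnerton-Dyer is proved in \cite[\S6]{U2}, following Shioda and Tate.

\begin{thm}\label{bsd}
Suppose that the function field of $C$ is defined by an irreducible polynomial in $\FF_q[t,x,y]$ which is a sum of exactly four monomials $m_0,\dots,m_3$ with non-zero coefficients. Suppose that the matrix of exponents of $m_1/m_0$, $m_2/m_0$, $m_3/m_0$ has determinant prime to $p$. Then
\begin{equation}
\rank J(K)=\ord_{T=1/q}L(J,T).
\end{equation}
\end{thm}

\subsection{Gauss Sums and Binomials}

Let $\FF_Q$ be a finite field of characteristic $p$, and let $\phi$ be its quadratic character, with $\phi(0)=0$. For a character $\chi$ of $\FF_Q^\times$ put
\[
G(\chi)=\sum_{x\in\FF_Q^\times}\chi(x)\exp\left(2\pi i\,\mathrm{Tr}_{\FF_Q/\FF_p}(x)/p\right).
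\]
We need four classical identities, all found in \cite{BEW}:
\begin{align}
G(\chi^p)&=G(\chi),\label{frob}\\
G(\chi)G(\chi^{-1})&=\chi(-1)Q &&(\chi\neq1),\label{refl}\\
G(\chi)G(\chi\phi)&=\chi(4)^{-1}G(\chi^2)G(\phi) &&(\chi^2\neq1),\label{dup}
\end{align}
and, when $\chi_1$, $\chi_2$ and $\chi_1\chi_2\phi$ are non-trivial,
\begin{equation}\label{jac}
\sum_{X,Y\in\FF_Q^\times}\chi_1(X)\chi_2(Y)\phi(1+X+Y)=\chi_1\chi_2(-1)\frac{G(\chi_1)G(\chi_2)G(\phi)}{G(\chi_1\chi_2\phi)}.
\end{equation}

Our prime polynomials come from a special case of \cite[Theorem 3.75]{LN}.

\begin{prop}\label{binom}
Let $\gamma$ generate $\FF_q^\times$. Suppose that every prime factor of $m$ divides $q-1$, and that $q\equiv1\pmod4$ if $4\mid m$. Then $t^m-\gamma$ is irreducible over $\FF_q$.
\end{prop}

\subsection{The Main Results}

Put $M_5=-27/64$ and $M_7=-27/4$.

\begin{defi}
Let $r\in\{5,7\}$. A prime $p$ is \emph{$r$-admissible} if $p\equiv1\pmod r$, $p\not\equiv1\pmod{r^2}$, and $M_r$ is not an $r$-th power modulo $p$.
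\end{defi}

Chebotarev's theorem for $\Q(\zeta_{r^2},M_r^{1/r})$ shows that the $r$-admissible primes have density $(r-1)/r^2$. The fields for $r=5$ and $r=7$ have degrees $100$ and $294$ and no common quadratic subfield, so they are linearly disjoint. The primes admissible for at least one $r$ therefore have density
\[
1-\frac{21}{25}\cdot\frac{43}{49}=\frac{46}{175}.
\]
The first few are $11,29,31,41,43,61,71$.

\begin{thm}\label{thm1}
Let $p$ be $r$-admissible, and let $q=p^\nu$ with $r\nmid\nu$ and $q\equiv1\pmod{12}$. For instance, one may always take $q=p^2$.
\begin{enumerate}
\item[(a)] There are $a,b,\gamma\in\FF_q^\times$ such that for every $k\geq1$, with $d=r^k$, the polynomial $P=t^{12d}-\gamma$ is irreducible and the elliptic curve
\begin{equation}\label{main}
E_k:\ y^2=x^3+at^{4d}x+b
\end{equation}
has prime conductor $P$. Its discriminant is a constant multiple of $P$, and
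\begin{equation}
\rank E_k(\FF_q(t))\geq(r-1)k+1.
\end{equation}
\item[(b)] If $r=5$, then for every $k\geq1$ there is an elliptic curve over $\FF_q(t)$ of rank at least $4k$ which is split multiplicative at $\infty$ and has conductor $P\cdot\infty$, where $P$ is a prime of degree $6\cdot5^k$.
\end{enumerate}
\end{thm}

Part (b) covers the other common meaning of prime conductor over $\FF_q(t)$, used for Drinfeld modular curves, in which $\infty$ plays the role of the archimedean place.

\begin{thm}\label{thm2}
Let $p$ be a prime such that $p-1$ has an odd prime factor. There are a power $q$ of $p$ and an integer $g\geq1$ such that Jacobians of prime conductor of hyperelliptic curves of genus $g$ over $\FF_q(t)$ have unbounded rank.
\end{thm}

The $2$-descent of Brumer and Kramer \cite{BK} turns Theorem \ref{thm1} into a statement about class groups.

\begin{cor}
For $q$ as in Theorem \ref{thm1}, the $2$-rank of the class group $\Pic^0(L)$ is unbounded as $L$ ranges over the cubic extensions of $\FF_q(t)$ of prime discriminant.
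\end{cor}

\begin{proof}
Let $L=K(\xi)$, where $\xi$ is a root of $x^3+at^{4d}x+b$. This polynomial is absolutely irreducible, because $(x^3+b)/ax$ has a simple pole. Its discriminant is a constant multiple of $P$, and $L$ is unramified at $\infty$ because $E_k$ has good reduction there. So $L/K$ has discriminant $P$.

The map $(x,y)\mapsto x-\xi$ embeds $E_k(K)/2E_k(K)$ in $L^\times/L^{\times2}$. Every fibre of the N\'eron model is connected, so at each place the points of $E_k$ become divisible by $2$ over an unramified extension. Hence the image consists of classes having even valuation everywhere. These classes form an extension of $\Pic^0(L)[2]$ by $\FF_q^\times/\FF_q^{\times2}$. Thus $\Pic^0(L)[2]$ has dimension at least $(r-1)k$.
\end{proof}

\section{The Rank in a Kummer Tower}

\subsection{The Families}\label{families}

Let $r$ be an odd prime dividing $p-1$, and let $R$ be the largest power of $r$ dividing $p-1$. Let $n>e\geq1$ be coprime integers with $n$ odd, and put $h=n-e$. Assume that neither $p$ nor $r$ divides $neh$. Let $\alpha,\beta$ be positive integers with
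\begin{equation}\label{unimod}
n\alpha-h\beta=1,
\end{equation}
and set
\begin{equation}
f(x,u)=x^n+u^\alpha x^e+u^\beta.
\end{equation}
We consider three types of such data, each with its own constant $c\in\FF_p^\times$.
\begin{enumerate}
\item[(A)] $e$ is odd, $\beta$ is even, and either $n\equiv2e$ or $2n\equiv e\pmod R$. Here $c=4^h$.
\item[(B)] $(n,e,\alpha,\beta)=(3,1,1,1)$, $R=7$ and $q\equiv1\pmod4$. Here $c=1$.
\item[(C)] $(n,e,\alpha,\beta)=(3,2,2,5)$ and $R=5$. Here $c=1/64$.
\end{enumerate}

By \eqref{unimod}, the substitution
\begin{equation}\label{XY}
X=x^nu^{-\beta},\qquad Y=x^eu^{\alpha-\beta}
\end{equation}
is an automorphism of the torus $\mathbb G_m^2$. Under it
\[
u=Y^nX^{-e},\qquad f=u^\beta(1+X+Y).
\]
Define
\begin{equation}\label{M}
u_0=\frac{(-n)^n}{e^eh^h},\qquad M=\frac{u_0}{c}.
\end{equation}

\begin{lem}\label{node}
Let $u\in\overline{\FF}_p^{\,\times}$. If $u\neq u_0$, then $f(x,u)$ has distinct roots. The polynomial $f(x,u_0)$ has exactly one multiple root, and that root is double.
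\end{lem}

\begin{proof}
Zero is not a root. Applying $x\,\partial/\partial x$, we see that $x$ is a multiple root exactly when $1+X+Y=0$ and $nX+eY=0$. The only solution is $(X,Y)=(e/h,-n/h)$. It corresponds to a single pair $(x,u)$, and $u=u_0$. At this point $n^2X+e^2Y=ne\neq0$, so the root is not triple.
\end{proof}

\subsection{The Character Sums}

For a finite extension $\FF_Q$ of $\FF_q$ and a character $\eta$ of $\FF_Q^\times$, put
\begin{equation}
S(\eta)=\sum_{u\in\FF_Q^\times}\eta(u)\sum_{x\in\FF_Q}\phi(f(x,u)).
\end{equation}
We evaluate this whenever the order of $\eta$ is a power of $r$, however large. The next lemma is what allows a congruence modulo the fixed number $R$ to control all of these characters.

\begin{lem}\label{pair}
Let $\eta\neq1$ have order a power of $r$, and let $i,j$ be integers prime to $r$. If $i\equiv j\pmod R$, then $G(\eta^i)=G(\eta^j)$. If $i\equiv-j\pmod R$, then $G(\eta^i)G(\eta^j)=Q$.
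\end{lem}

\begin{proof}
As $r$ is odd, $p$ is a topological generator of $1+R\Z_r$. So if $i\equiv j\pmod R$, then $\eta^j=\eta^{ip^s}$ for some $s\geq0$, and \eqref{frob} applies. The second assertion follows from the first and \eqref{refl}, since $\eta(-1)=1$.
\end{proof}

\begin{prop}\label{sum}
In each of the types \textup{(A)}, \textup{(B)} and \textup{(C)},
\begin{equation}\label{eqsum}
S(\eta)=Q\,\eta(c)
\end{equation}
for every character $\eta\neq1$ whose order is a power of $r$. Moreover $S(1)=Q$ in types \textup{(A)} and \textup{(B)}, and $S(1)=1$ in type \textup{(C)}.
\end{prop}

\begin{proof}
Put $\theta=\eta\phi^\beta$. Separating the terms with $x=0$ and using \eqref{XY} on the others gives
\begin{equation}\label{split}
S(\eta)=\sum_{u\in\FF_Q^\times}\theta(u)+\sum_{X,Y\in\FF_Q^\times}\theta^{-e}(X)\theta^n(Y)\phi(1+X+Y).
\end{equation}
Suppose that $\eta\neq1$. Since $r\nmid neh$, the characters $\theta$, $\theta^{-e}$, $\theta^n$ and $\theta^h\phi$ have order divisible by $r$. The first sum vanishes, and \eqref{jac} gives
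\begin{equation}\label{gauss}
S(\eta)=\theta^h(-1)\frac{G(\theta^n)G(\theta^{-e})G(\phi)}{G(\theta^h\phi)}.
\end{equation}

\emph{Type} (A). Here $\theta=\eta$. Applying \eqref{dup} to the denominator, we get
\[
S(\eta)=\eta(4^h)\frac{G(\eta^n)G(\eta^{-e})G(\eta^h)}{G(\eta^{2h})}.
\]
If $n\equiv2e\pmod R$, then $2h\equiv n$ and $h\equiv e$. If $2n\equiv e\pmod R$, then $2h\equiv-e$ and $h\equiv-n$. In either case Lemma \ref{pair} shows that the denominator cancels one Gauss sum in the numerator, and that the other two have product $Q$.

\emph{Type} (B). Here $\theta=\eta\phi$. Three applications of \eqref{dup} give
\[
S(\eta)=\frac{G(\eta^3\phi)G(\eta^{-1}\phi)G(\phi)}{G(\eta^2\phi)}
=G(\phi)^2\,\frac{G(\eta^6)}{G(\eta^{-1})}\cdot\frac{G(\eta^2)G(\eta^{-2})}{G(\eta^3)G(\eta^4)},
\]
the factors $\eta(4)^{-3}$, $\eta(4)$ and $\eta(4)^2$ having cancelled. Since $6\equiv-1$ and $3\equiv-4\pmod7$, both fractions on the right equal $1$. Also $G(\phi)^2=\phi(-1)Q=Q$.

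\emph{Type} (C). Again $\theta=\eta\phi$. By \eqref{dup} and \eqref{refl},
\[
S(\eta)=\phi(-1)\frac{G(\eta^3\phi)G(\eta^{-2})G(\phi)}{G(\eta)}
=Q\,\eta(4)^{-3}\,\frac{G(\eta^6)}{G(\eta)}\cdot\frac{G(\eta^{-2})}{G(\eta^3)}.
\]
Since $6\equiv1$ and $-2\equiv3\pmod5$, both fractions on the right equal $1$. This proves \eqref{eqsum}.

Now take $\eta=1$ in \eqref{split}. In type (A), summing first over $Y$ gives
\[
S(1)=(Q-1)-\sum_{X\neq0}\phi(1+X)=Q.
\]
In type (B), formula \eqref{jac} still applies and gives $S(1)=G(\phi)^2=Q$. In type (C), summing first over $X$ gives $S(1)=-\sum_Y\phi(Y)\phi(1+Y)=1$.
\end{proof}

\begin{remark}
For a numerical check, take $Q=p=11$ and $(n,e,\alpha,\beta)=(3,1,3,4)$, which is of type \textup{(A)}. Averaging $\eta(c)^{-1}S(\eta)$ over $\eta^5=1$ shows that the Frobenius traces of the fibres at $u=\pm16$ add up to $-11$. These fibres are isomorphic to $y^2+y=x^3\pm x$, whose traces over $\FF_{11}$ are $-6$ and $-5$.
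\end{remark}

\subsection{The Order of Vanishing}

For $d=r^k$, let $J_d$ be the Jacobian of the curve
\begin{equation}\label{Cd}
y^2=f(x,ct^d)
\end{equation}
over $K$. It has dimension $(n-1)/2$. Put $\delta=0$ in types (A) and (B), and $\delta=1$ in type (C).

\begin{prop}\label{rank}
Let $\mathcal O$ be the set of orbits of multiplication by $q$ on $\Z/d\Z$. Then
\begin{equation}
\rank J_d(K)=|\mathcal O|-\delta\geq(r-1)k+1-\delta.
\end{equation}
\end{prop}

\begin{proof}
Write $\log L(J_d,T)=\sum_{m\geq1}B_mT^m/m$ and put $Q=q^m$. Then $B_m$ is the sum of the local Frobenius traces at the points of $\mathbb P^1(\FF_Q)$.

By Lemma \ref{node}, the curve \eqref{Cd} has good reduction at every $t\neq0,\infty$ with $ct^d\neq u_0$. As $n$ is odd, the trace at such a point is $-\sum_x\phi(f(x,ct^d))$. There are at most $d+2$ other points, and the trace at each is $O(Q^{1/2})$. By Weil's bound, so is $\sum_x\phi(f(x,u_0))$. Hence, with implied constants independent of $m$,
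\[
B_m=-\sum_{t\in\FF_Q^\times}\sum_{x\in\FF_Q}\phi(f(x,ct^d))+O(Q^{1/2}).
\]
For $u\neq0$, the equation $ct^d=u$ has $\sum_{\eta^d=1}\eta(u/c)$ solutions. There are $\gcd(d,Q-1)$ characters with $\eta^d=1$, so Proposition \ref{sum} gives
\begin{align*}
B_m&=-\sum_{\eta^d=1}\eta(c)^{-1}S(\eta)+O(Q^{1/2})\\
&=-q^m\left(\gcd(d,q^m-1)-\delta\right)+O(q^{m/2}).
\end{align*}

Now $\gcd(d,q^m-1)$ is the number of fixed points of multiplication by $q^m$ on $\Z/d\Z$. This is the sum of $|o|$ over the orbits $o\in\mathcal O$ with $|o|$ dividing $m$. Therefore
\begin{equation}
L(J_d,T)=H(T)\,(1-qT)^{-\delta}\prod_{o\in\mathcal O}\left(1-(qT)^{|o|}\right),
\end{equation}
where $H$ is holomorphic and non-zero for $|T|<q^{-1/2}$. The order of vanishing at $T=1/q$ is thus $|\mathcal O|-\delta$.

The polynomial $y^2-f(x,ct^d)$ is irreducible and has four monomials. By \eqref{unimod}, the determinant in Theorem \ref{bsd} is $\pm2d$, which is prime to $p$. So the rank equals the order of vanishing.

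Finally, since $q\equiv1\pmod r$, the classes $0$ and $ir^j$, with $1\leq i<r$ and $0\leq j<k$, lie in distinct orbits. Hence $|\mathcal O|\geq(r-1)k+1$.
\end{proof}

\section{Curves of Prime Conductor}

Away from $0$ and $\infty$, the bad fibres of \eqref{Cd} lie over the roots of $t^d-M$. Proposition \ref{rank} places no condition on $M$, so we are free to assume that $M$ is not an $r$-th power. We now make a further base change which removes the bad reduction at $0$ and $\infty$ and leaves a single bad place.

\subsection{The Base Change}

\begin{lem}\label{base}
Suppose that $M$ is not an $r$-th power in $\FF_q$. Then there is a generator $\gamma$ of $\FF_q^\times$ such that $M/\gamma$ has order prime to $r$. For any such $\gamma$ put $\kappa=u_0/\gamma$. For all $N\geq1$ and $d=r^k$, the Jacobian of
\begin{equation}\label{pull}
y^2=f(x,\kappa t^{Nd})
\end{equation}
has rank at least $(r-1)k+1-\delta$ over $K$.
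\end{lem}

\begin{proof}
Write $\FF_q^\times=U\times V$, where $U$ is the Sylow $r$-subgroup. By hypothesis, the component of $M$ in $U$ generates $U$. Its product with a generator of $V$ is a suitable $\gamma$.

Since $M/\gamma\in V$, we have $M/\gamma=\lambda^d$ for some $\lambda\in\FF_q^\times$. Then $\kappa t^{Nd}=c(\lambda t^N)^d$. So \eqref{pull} is the base change of \eqref{Cd} along $t\mapsto\lambda t^N$. The rank cannot decrease in a field extension, and Proposition \ref{rank} applies.
\end{proof}

\subsection{The Conductor}

\begin{prop}\label{cond}
Consider data of type \textup{(A)} or \textup{(B)}. Suppose that $q\equiv1\pmod4$, that every prime factor of $neh$ divides $q-1$, and that $M$ is not an $r$-th power in $\FF_q$. Let $\gamma$ and $\kappa$ be as in Lemma \ref{base}. Then for every $d=r^k$, the Jacobian $J$ of
\begin{equation}\label{final}
C:\ y^2=x^n+\kappa^\alpha t^{2ehd}x^e+\kappa^\beta
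\end{equation}
has prime conductor $P=t^{2nehd}-\gamma$ and rank at least $(r-1)k+1$.
\end{prop}

\begin{proof}
Take $N=2neh$ in \eqref{pull}, and replace $(x,y)$ by $(t^{2ehd\beta}x,\,t^{nehd\beta}y)$. By \eqref{unimod} the result is \eqref{final}. So the bound for the rank follows from Lemma \ref{base}. The polynomial $P$ is irreducible by Proposition \ref{binom}. It remains to find the reduction at each place.

\emph{Finite places.} At $t=0$ the reduction of \eqref{final} is $y^2=x^n+\kappa^\beta$, which is smooth. For $t\neq0$, the equation $\kappa t^{Nd}=u_0$ is equivalent to $P(t)=0$. By Lemma \ref{node} the reduction is good away from $P$. At $P$ it is a geometrically irreducible curve with exactly one node. Hence $J$ is semistable of toric rank one at $P$.

\emph{The place $\infty$.} Put $s=1/t$. The substitution $x=t^{2ed}x_1$, $y=t^{ned}y_1$ gives the model
\begin{equation}\label{mod1}
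y_1^2=x_1^e(x_1^h+\kappa^\alpha)+\kappa^\beta s^{2ned}.
\end{equation}
If $e=1$, its reduction at $s=0$ is smooth, and we are done. This covers the case of elliptic curves.

If $e>1$, the normalization of this reduction has genus $h/2$, because $e$ is odd and $h$ is even. The substitution $x=s^{2hd}x_2$ gives a second model,
\begin{equation}\label{mod2}
y^2=s^{2nhd}x_2^n+\kappa^\alpha x_2^e+\kappa^\beta,
\end{equation}
whose reduction has genus $(e-1)/2$. The two reductions define different valuations of the function field of $C$, since $x$ has valuation $-2ed$ on the first and $2hd$ on the second.

Choose a regular proper model of $C$ at $\infty$ on which both valuations appear as components of the special fibre. The geometric genera of these two components add up to $(n-1)/2=\dim J$. So $\Pic^0$ of the special fibre has an abelian quotient of dimension $\dim J$. Since $C$ has a rational point at infinity, this $\Pic^0$ is the identity component of the special fibre of the N\'eron model \cite[\S9.5, Theorem 4]{BLR}. It is therefore an abelian variety, and $J$ has good reduction at $\infty$.
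\end{proof}

\subsection{Proof of the Theorem for Elliptic Curves}

We use the following observation. If $r\nmid\nu$ and $M\in\FF_p^\times$ is an $r$-th power in $\FF_{p^\nu}$, then taking norms shows that $M^\nu$, and hence $M$, is an $r$-th power in $\FF_p$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $p$ is $r$-admissible, $R=r$ and $M_r$ is not an $r$-th power in $\FF_q$.

(a) If $r=5$, take $(n,e,\alpha,\beta)=(3,1,3,4)$. This is of type (A), because $2n\equiv e\pmod5$, and $c=16$. If $r=7$, take the data of type (B). In both cases $u_0=-27/4$ and $M=M_r$.

As $neh=6$ and $q\equiv1\pmod{12}$, Proposition \ref{cond} applies. It gives \eqref{main} with $a=\kappa^\alpha$ and $b=\kappa^\beta$. Since $a^3/b^2=\kappa=-27/(4\gamma)$, the discriminant is
\[
-16(4a^3t^{12d}+27b^2)=-64a^3(t^{12d}-\gamma).
\]

(b) Take the data of type (C). Again $u_0=-27/4$, and $M=-432=4^5M_5$ is not a fifth power in $\FF_q$. Apply Lemma \ref{base} with $N=6$, and replace $(x,y)$ by $(t^{10d}x,t^{15d}y)$. We obtain the curve
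\[
y^2=x^3+\kappa^2t^{2d}x^2+\kappa^5,
\]
of rank at least $4k$. Its discriminant is $-64\kappa^{11}P$, where $P=t^{6d}-\gamma$ is irreducible by Proposition \ref{binom}. So the reduction is multiplicative at $P$ and good at all other finite places. At $\infty$ the curve has the model $y^2=x^3+\kappa^2x^2+\kappa^5t^{-6d}$, whose reduction is a split node.
\end{proof}

To obtain \eqref{example}, take $q=61$. Then $2$ is a primitive root, $3=2^6$ and $M_5=2^{42}$. We may take $\gamma=2^{47}=17$, so that $\kappa=1/2$. Replacing $(x,y)$ by $(x/4,y/8)$ in \eqref{main} gives \eqref{example}.

\section{Jacobians of Higher Dimension}

Let $r$ be an odd prime factor of $p-1$, so that $p\geq7$, and let $R$ be as in \S\ref{families}. We now choose the exponents to suit $p$.

\subsection{Choice of the Exponents}

We use a standard consequence of the circle method, which is the complexity one case of \cite[Corollary 1.9]{GT}. Suppose that three integral affine-linear forms in two variables have pairwise independent linear parts, and that these linear parts have non-negative coefficients. Suppose also that no prime divides all values of the product of the forms. Then the forms simultaneously take arbitrarily large prime values.

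\begin{lem}\label{exps}
There are coprime odd integers $n>e\geq1$ such that, with $h=n-e$,
\begin{enumerate}
\item[(i)] $n\equiv2e\pmod R$;
\item[(ii)] no prime factor of $neh$ is equal to $p$ or congruent to $0$ or $1$ modulo $r$;
\item[(iii)] $-n^n/(e^e(4h)^h)$ is not an $r$-th power in $\FF_p$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(1+z)^2/(4z)$ on $\FF_p\setminus\{0,-1\}$ is at most two-to-one. It therefore takes at least $(p-1)/2$ non-zero values. There are only $(p-1)/r$ non-zero $r$-th powers, so we can fix $z\neq0,-1$ for which its value is not an $r$-th power.

If $r\geq5$, put $e_0=1$ and choose an integer $w\not\equiv0,1,\frac12,\frac14\pmod r$. If $r=3$, put $e_0=5$ and $w=2$. In both cases none of $2w/e_0$, $w$ and $4w$ is congruent to $0$ or $1$ modulo $r$.

We look for odd primes $\ell_1,\ell_2$ such that $e_0\ell_1+2\ell_2$ is prime and
\[
e_0\ell_1\equiv2\ell_2\equiv2w\pmod R,\qquad e_0\ell_1\equiv1,\quad2\ell_2\equiv z\pmod p.
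\]
These congruences place all three numbers in invertible classes modulo $pR$. At any other prime $\ell$, one of the choices $(\ell_1,\ell_2)\equiv(1,\pm1)$ makes all three numbers non-zero, since $e_0+2$ and $e_0-2$ are coprime. So such primes exist by the result quoted above.

Put $e=e_0\ell_1$, $h=2\ell_2$ and $n=e+h$. Then $n$ and $e$ are odd and coprime, and (i) and (ii) hold by construction. Since $n\equiv2e$ and $h\equiv e\pmod r$, the element in (iii) differs by an $r$-th power from
\[
\left(\frac{n^2}{4eh}\right)^e=\left(\frac{(1+z)^2}{4z}\right)^e.
\]
As $r\nmid e$, this is not an $r$-th power.
\end{proof}

\subsection{Proof of the Theorem for Jacobians}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $n$ and $e$ from Lemma \ref{exps}. Since $n$ is odd and prime to $h$, equation \eqref{unimod} has a positive solution with $\beta$ even. By (i) and (ii) these data are of type (A), and $M$ is the element in (iii).

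Let $\nu$ be the least common multiple of $2$ and the orders of $p$ modulo the primes dividing $neh$. Put $q=p^\nu$. Then $q\equiv1\pmod4$, and every prime factor of $neh$ divides $q-1$. By (ii) we have $r\nmid\nu$, so $M$ is not an $r$-th power in $\FF_q$.

For every $k$, Proposition \ref{cond} now gives a hyperelliptic curve of genus $g=(n-1)/2$ over $\FF_q(t)$ whose Jacobian has prime conductor and rank at least $(r-1)k+1$. Neither $q$ nor $g$ depends on $k$, and the theorem follows.
\end{proof}

\end{document}
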